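\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=22cm,textwidth=16cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\def\Fix{\mathrm{Fix}}
\def\fix{\mathrm{fix}}
\def\Mis{\mathrm{Mis}}
\def\mis{\mathrm{mis}}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\E{\mathbb{E}}

\title{Sharp bounds on fixed points in conjunctive networks\\ in terms of maximal independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $\rho(G)$ be the largest number of fixed points of a conjunctive network with interaction graph $G$, divided by the number of maximal independent sets of $G$. Aracena, Richard and Salinas proved that $\rho(G)\leq(3/2)^{m(G)}$, where $m(G)$ is the size of a certain matching whose edges lie in induced $4$-cycles. We replace the exponent by one that exceeds neither $m(G)$ nor the number of vertices needed to meet all induced $4$-cycles. We then prove the optimal bound $\rho(G)\leq 2^{n/6}$ for graphs on $n$ vertices. Finally, we characterize the hereditary classes on which $\rho$ is bounded, and those on which it is polynomially bounded.
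\end{abstract}

\section{Introduction}

A {\em Boolean network} on a finite set $V$ is a map $f:\{0,1\}^V\to\{0,1\}^V$. Its {\em interaction graph} has an arc from $u$ to $v$ whenever the component $f_v$ depends on $x_u$. The fixed points of $f$ model the stable states of a system, such as a gene network, of which often only the interaction graph is known. One therefore wants to bound their number in terms of this graph.

The network is {\em conjunctive} if each $f_v$ is a conjunction of literals. It is then determined by its interaction graph $G$ and a sign function $\sigma$, the arc $uv$ being positive if $f_v$ contains $x_u$ and negative if it contains $\overline{x_u}$. We write $\fix(G_\sigma)$ for its number of fixed points. Aracena \cite{A08} showed that a Boolean network has at most $2^{|X|}$ fixed points if $X$ meets every positive cycle. For conjunctive networks, it is enough that $X$ meets certain positive cycles \cite{V12,T25}.

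\paragraph{Maximal independent sets and squares}
From now on $G$ is a graph, each edge standing for two opposite arcs. A {\em square} is an induced $4$-cycle, and $kH$ is the disjoint union of $k$ copies of $H$. When all signs are negative, the fixed points correspond to the maximal independent sets, whose number is denoted $\mis(G)$. What can be gained by choosing other signs is thus measured by
\[
\rho(G)=\frac{\max_\sigma\fix(G_\sigma)}{\mis(G)}\geq 1 .
\]
This ratio is multiplicative over disjoint unions. Making a perfect matching of $K_{t,t}$ positive and the other edges negative gives $t+1$ fixed points, so
\begin{equation}\label{eq:lower}
\rho(kK_{t,t})\geq\left(\frac{t+1}{2}\right)^k .
\end{equation}

Call a matching $M$ {\em admissible} if each of its edges lies in a square having no other edge in $M$, and let $m(G)$ be the largest size of such a matching. Following their work \cite{ARS14}, Aracena, Richard and Salinas \cite{ARS17} proved that
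\begin{equation}\label{eq:ARS}
\rho(G)\leq (3/2)^{m(G)} .
\end{equation}
Their proof also allows one to require that the two other vertices of each square be uncovered by $M$. We know of no later improvement. The bound is attained by $kC_4$, but it can be exponentially too large when squares overlap or are joined by edges.

\paragraph{Results}
Let $\tau(G)$ be the least number of vertices meeting all the squares. For a matching $M$, let $\tau(G,M)$ be the least number of vertices meeting all the squares with an edge in $M$, and let $\hat\tau(G)$ be the maximum of $\tau(G,M)$ over admissible matchings. Since $\tau(G,M)\leq|M|$,
\[
\hat\tau(G)\leq\min\{m(G),\tau(G)\}.
\]
Our first result is therefore a strengthening of \eqref{eq:ARS}, in the form of a feedback bound.

\begin{theorem}\label{thm:tau}
For every graph $G$,
\[
\rho(G)\leq(3/2)^{\hat\tau(G)}\leq(3/2)^{\tau(G)}.
\]
\end{theorem}

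Equality holds throughout for $kC_4$. For $k$ squares glued at one vertex, the theorem gives $3/2$ where \eqref{eq:ARS} gives $(3/2)^k$.

In terms of the number $n$ of vertices, these bounds only yield $\rho(G)\leq(3/2)^{n/2}\approx1.225^n$. Our main result gives the optimal base, $2^{1/6}\approx1.122$. It is attained by copies of $K_{3,3}$, and not by copies of $C_4$.

\begin{theorem}\label{thm:n}
For every graph $G$ on $n$ vertices,
\[
\rho(G)\leq 2^{n/6},
\]
with equality if $G$ is a disjoint union of copies of $K_{3,3}$.
\end{theorem}

By \eqref{eq:lower}, the ratio is large for $kC_4$ and for $K_{t,t}$. Our third result shows that every graph with a large ratio contains one of these.

\begin{theorem}\label{thm:classes}
Let $k,t\geq1$, and let $G$ be a graph on $n\geq1$ vertices with no induced $kC_4$. Then $\rho(G)\leq n^{4(k-1)}$. If moreover $G$ has no induced $K_{t,t}$, then $\rho(G)\leq 2^{(64k)^t}$.
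\end{theorem}

For instance, $\rho$ is bounded on complements of perfect matchings, although $m(G)\geq\lfloor n/4\rfloor$ for these graphs. Together with \eqref{eq:lower}, the last two theorems classify all hereditary classes.

\begin{corollary}\label{cor:classes}
Let $\G$ be a class of graphs closed under induced subgraphs, and let $\rho_\G(n)$ be the maximum of $\rho$ over its members with at most $n$ vertices.
\begin{enumerate}
\item If $\G$ omits some $kC_4$ and some $K_{t,t}$, then $\rho_\G(n)=O(1)$.
\item If $\G$ omits some $kC_4$ and contains every $K_{t,t}$, then $n/4\leq\rho_\G(n)\leq n^{O(1)}$.
\item If $\G$ contains every $kC_4$, then $(3/2)^{\lfloor n/4\rfloor}\leq\rho_\G(n)\leq2^{n/6}$.
\end{enumerate}
\end{corollary}

The polynomial bound is modeled on the theorem of Balas and Yu \cite{BY89} that graphs with no induced $kK_2$ have polynomially many maximal independent sets, and on its refinement by Alekseev \cite{Al07}. The constant bound uses a hitting set lemma whose qualitative form is due to Hajebi and Spirkl (see \cite{HS26}). We do not claim that the explicit bounds in Theorem~\ref{thm:classes} are optimal.

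We also show that $\rho(G)\leq(5/2)^{\nu(G)}$, where $\nu(G)$ is the largest number of vertex-disjoint squares (Proposition~\ref{pro:nu}). Here we have not found the best base. It is at least $2$ because of $K_{3,3}$, and we conjecture that it equals $2$.

\paragraph{Graph theoretical formulation}
If $H$ arises from $G$ by contracting edges, then $\mis(H)\leq\max_\sigma\fix(G_\sigma)$, by \cite[Theorem~3]{ARS17} and the remark following it. Thus each of our upper bounds applies to $\mis(H)/\mis(G)$.

\begin{corollary}
If $H$ arises from an $n$-vertex graph $G$ by contracting edges, then
\[
\mis(H)\leq\min\big\{(3/2)^{\hat\tau(G)},\,2^{n/6}\big\}\,\mis(G).
\]
\end{corollary}

Since $K_{t,t}$ contracts to $K_{t+1}$, both bounds remain sharp, and Corollary~\ref{cor:classes} also holds for the largest value of $\mis(H)/\mis(G)$.

\paragraph{Organization}
Section~\ref{sec:prelim} contains the notation and the basic counting tools. Theorems~\ref{thm:tau}, \ref{thm:n} and \ref{thm:classes} are proved in Sections~\ref{sec:tau}, \ref{sec:n} and \ref{sec:classes}.

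\section{Preliminaries}\label{sec:prelim}

We write $N(v)$ for the neighborhood of a vertex, and $N[U]$ for the set of vertices that are in $U$ or have a neighbor in $U$. Edges and squares are identified with their vertex sets, and $S+v$ stands for $S\cup\{v\}$. The family of maximal independent sets is $\Mis(G)$, and $\alpha(G)$ is the independence number. The graph with no vertex has one maximal independent set.

Let $H$ be an induced subgraph of $G$, and let $Y$ be a possibly empty independent set such that $N[Y]$ is disjoint from $H$. For each $T\in\Mis(H)$, choose a member of $\Mis(G)$ containing $T\cup Y$, and call it the {\em extension of $T$ with $Y$}. Its intersection with $V(H)$ is $T$, so extension is injective. In particular $\mis(H)\leq\mis(G)$. If $U$ is the vertex set of an induced matching with $j$ edges, then extending with one end of each edge, in all possible ways, gives
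\begin{equation}\label{eq:half}
\mis(G-N[U])\leq2^{-j}\,\mis(G).
\end{equation}
Note also that an independent set $Y$ lies in exactly $\mis(G-N[Y])$ maximal independent sets.

A {\em matched graph} is a signed graph in which opposite arcs have the same sign and the positive edges form a matching. We use the following reduction.

\begin{proposition}[{\cite[Lemmas 1 and 2]{ARS17}}]\label{pro:matched}
For every graph $G$, the maximum of $\fix(G_\sigma)$ is attained by some $\sigma$ for which $G_\sigma$ is a matched graph.
\end{proposition}

For a matched graph we omit $\sigma$ from the notation. A vertex is {\em covered} if it lies in a positive edge, and {\em free} otherwise. A set of vertices is {\em closed} if it contains both ends or no end of each positive edge. We denote by $\overline U$ the smallest closed set containing $U$, and put $\N[U]=\overline{N[U]}$. By the definition of the network, $S$ is the support of a fixed point if and only if
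\begin{center}
$S$ is closed, $S$ spans no negative edge, and $N[S]$ contains every free vertex.
\end{center}
Such sets are the {\em fixed sets}, and they form the family $\Fix(G)$. Two facts follow directly, for every closed set $U$.
\begin{enumerate}
\item[(F1)] A fixed set of $G$ disjoint from $U$ is a fixed set of $G-U$. The converse holds if $U$ has no free vertex.
\item[(F2)] If $U$ spans no negative edge, then $S\mapsto S-U$ is a bijection from the fixed sets containing $U$ to $\Fix(G-\N[U])$.
\end{enumerate}

A {\em witness} of a positive edge $e$ is an edge with two free ends that forms a square together with $e$. The next lemma is an injective version of the estimate in \cite[Section 3.3]{ARS17}. It will matter that the injection keeps the vertices outside $e$.

\begin{lemma}\label{lem:switch}
Let $e$ be a positive edge of a matched graph $G$, and let $G'$ be obtained by making $e$ negative. Let $\Omega$ be the family of fixed sets $S\supseteq e$ such that some witness of $e$ is disjoint from $N[S-e]$. There is an injection $\psi:\Fix(G)-\Omega\to\Fix(G')$ such that $S-e\subseteq\psi(S)$ for all $S$. In particular, $\fix(G)\leq\fix(G')$ if $e$ has no witness.
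\end{lemma}

\begin{proof}
Write $e=ab$ and let $S\in\Fix(G)-\Omega$. Suppose first that $S\cap e=\emptyset$. Put $\psi(S)=S+a$ if $a\notin N[S]$, put $\psi(S)=S+b$ if $a\in N[S]$ and $b\notin N[S]$, and put $\psi(S)=S$ otherwise. Then $\psi(S)\in\Fix(G')$ and $S=\psi(S)-e$.

Suppose now that $e\subseteq S$, and let $S_0=S-e$. Let $R$ be the set of free vertices of $G$ outside $N[S_0]$. Each of them is adjacent to $a$ or $b$. Let $A=R-N(b)$ and $B=R-N(a)$. An edge between $A$ and $B$ would be a witness disjoint from $N[S_0]$, so there is none. Choose $B'\in\Mis(G[B])$ and put
\[
\psi(S)=\begin{cases}S_0+b&\text{if }A=\emptyset,\\ (S_0\cup B')+a&\text{otherwise.}\end{cases}
\]
Then $\psi(S)\in\Fix(G')$ and $S_0=\psi(S)-N[e]$.

Hence $\psi$ is injective on each of the two kinds of sets. Suppose that $\psi(S)=\psi(S^*)$, with $e\subseteq S$ and $S^*\cap e=\emptyset$, so that $S^*=\psi(S)-e$. If $A=\emptyset$, then $S^*=S_0$ and $\psi(S^*)=S_0+a\neq\psi(S)$. If $A\neq\emptyset$, then $S^*=S_0\cup B'$ is not a fixed set, since $N[S^*]$ misses $A$. Both cases are impossible.
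\end{proof}

\section{Proof of Theorem~\ref{thm:tau}}\label{sec:tau}

We distribute the fixed sets fractionally among the maximal independent sets. A {\em spreading} of a family $\mathcal S\subseteq\Fix(G)$ assigns to each $S\in\mathcal S$ a random set $T_S\in\Mis(G)$. Its {\em load} is
\[
\max_{T\in\Mis(G)}\ \sum_{S\in\mathcal S}\Pr(T_S=T).
\]
A spreading of load $K$ shows that $|\mathcal S|\leq K\,\mis(G)$. The spreading is {\em faithful outside $X$} if $T_S$ always contains the free vertices of $S-X$.

\begin{lemma}\label{lem:spread}
Let $G$ be a matched graph, and let $X$ be a set of vertices meeting every square that has a positive edge. Then $\Fix(G)$ has a spreading of load at most $(3/2)^{|X|}$ that is faithful outside $X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tau}, assuming Lemma~\ref{lem:spread}]
Among the sign functions given by Proposition~\ref{pro:matched}, take one whose matching $M$ of positive edges is smallest. By Lemma~\ref{lem:switch} every edge of $M$ has a witness, so $M$ is admissible. Now apply Lemma~\ref{lem:spread} with $|X|=\tau(G,M)\leq\hat\tau(G)$.
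\end{proof}

\subsection{Proof of Lemma~\ref{lem:spread} (spreading of fixed sets)}

We use induction on $|X|$. If $X=\emptyset$, make the positive edges negative one at a time. No witness ever appears, so the injections of Lemma~\ref{lem:switch} compose to a faithful spreading of load at most $1$.

Now let $X\neq\emptyset$ and $K=(3/2)^{|X|-1}$. Let $H=G-U$, where $U$ is closed and contains $i\geq1$ vertices of $X$. By induction, $\Fix(H)$ has a spreading of load at most $(2/3)^{i-1}K$ that is faithful outside $X$. Given an injection from $\mathcal S\subseteq\Fix(G)$ to $\Fix(H)$, we can follow it by this spreading and then by an extension. This gives a spreading of $\mathcal S$ with the same bound on the load, and we say that $\mathcal S$ is {\em spread through $H$}. All the injections below keep the free vertices outside $X$, so all the resulting spreadings are faithful outside $X$.

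\medskip\noindent
{\em Case 1: $X$ meets a positive edge $e=ab$.} By (F1), the fixed sets disjoint from $e$ can be spread through $G-e$, with load at most $K$. By (F2), the others can be spread through $G-\N[e]$. For these we extend with $a$ or with $b$, each with probability $1/2$. No independent set contains both vertices, so this adds at most $K/2$ to the load.

\medskip\noindent
{\em Case 2: all the vertices of $X$ are free.} Let $x\in X$. For a fixed set $S$ containing $x$, let $P(S)$ be the set of free vertices whose only neighbor in $S$ is $x$. Let $\mathcal P$ be the family of fixed sets $S$ containing $x$ with $P(S)\neq\emptyset$.

If $S\in\Fix(G)-\mathcal P$, then $S-x\in\Fix(G-x)$. Moreover $S-x$ determines $S$, since $x\in S$ exactly when $x$ has no neighbor in $S-x$. So $\Fix(G)-\mathcal P$ can be spread through $G-x$ with load at most $K$. It remains to spread $\mathcal P$ with load at most $K/2$.

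Let $d=|N(x)\cap X|$. Spreading $\mathcal P$ through $G-\N[x]$ and extending with $x$ gives a {\em first spreading}. Its load is at most $(2/3)^dK$, and it only uses sets containing $x$. If $d\geq2$, we are done.

For $d\leq1$ we build a {\em second spreading}, which only uses sets avoiding $x$. If $P(S)\not\subseteq X$, choose $Y\in\Mis(G[P(S)])$ containing a vertex $y\notin X$, and let $S'=(S-x)\cup Y$. Then $S'\in\Fix(G-x)$, and $S=(S'-N(x))+x$. So these sets $S$ can be spread through $G-x$ with load at most $K$. By faithfulness in $G-x$, the set $T_S$ contains $y$, and hence avoids $x$.

If $P(S)\subseteq X$, then $d=1$ and $P(S)=\{z\}$, where $z$ is the neighbor of $x$ in $X$. By (F1) and (F2), $S-x$ is a fixed set of $G-\N[\{x,z\}]$. We spread these sets through this graph and extend with $z$, with load at most $2K/3$.

The second spreading thus has load at most $K$ if $d=0$, and at most $5K/3$ if $d=1$. No maximal independent set is used by both spreadings. If $d=0$, use each with probability $1/2$. If $d=1$, use the first with probability $3/4$ and the second with probability $1/4$. The resulting load is at most $K/2$ in both cases. \qed

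\subsection{Disjoint squares}

\begin{proposition}\label{pro:nu}
For every graph $G$ we have $\rho(G)\leq(5/2)^{\nu(G)}$.
\end{proposition}

\begin{proof}
We bound $\fix(G)$ for matched graphs by induction on $\nu(G)$. By Lemma~\ref{lem:switch}, we may assume that every positive edge has a witness. If there is no positive edge, then $\fix(G)=\mis(G)$. Otherwise, let $C$ be the square formed by a positive edge $e$ and a witness $cd$. Each of the sets $\N[e]$, $\N[c]$, $\N[d]$ contains $C$, so deleting it decreases $\nu$. A fixed set avoids $C$ or contains one of $e$, $c$, $d$. Hence
\[
\fix(G)\leq(5/2)^{\nu(G)-1}\big(\mis(G)+\mis(G-N[e])+\mis(G-N[c])+\mis(G-N[d])\big).
\]
The second term is at most $\mis(G)/2$ by \eqref{eq:half}. The last two add up to at most $\mis(G)$, since $c$ and $d$ are adjacent.
\end{proof}

\section{Proof of Theorem~\ref{thm:n}}\label{sec:n}

Put $\lambda=2^{1/6}$. For every integer $t\geq1$,
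\begin{equation}\label{eq:t}
(t+1)/2\leq\lambda^{2t}.
\end{equation}
This is checked directly for $t\leq3$, and then follows by induction from $5/4<\lambda^2$.

Two positive edges of a matched graph are {\em twins} if they can be written $ab$ and $a'b'$ with $N(a)=N(a')$ and $N(b)=N(b')$. This is an equivalence relation. The vertices of a class with $t$ edges induce $K_{t,t}$, and we call their set a {\em block of order $t$}. The matched graph is {\em separated} if no edge joins two different blocks. A vertex is {\em active} if it is an end of a witness. Let $\ell(G)$ be the number of vertices that are covered or active.

\begin{lemma}\label{lem:zykov}
For every matched graph $G$ there is a separated matched graph $G^*$, with the same number of vertices, such that $\fix(G^*)\geq\fix(G)$ and $\mis(G^*)\leq\mis(G)$.
\end{lemma}

\begin{lemma}\label{lem:separated}
Every separated matched graph $G$ satisfies $\fix(G)\leq\lambda^{\ell(G)}\mis(G)$.
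\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:n}, assuming Lemmas~\ref{lem:zykov} and \ref{lem:separated}]
The upper bound follows from Proposition~\ref{pro:matched} and the two lemmas, since $\ell(G^*)\leq n$. It is attained by $kK_{3,3}$ because of \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:zykov} (separation of blocks)}

We adapt the symmetrization method of Zykov \cite{Z49}, applying it to positive edges instead of vertices. Suppose that an edge joins two blocks $B$ and $B'$, of orders $t$ and $t'$. The set $\N[e]$ is the same for all positive edges $e$ of $B$, and it contains $B\cup B'$. Let $\beta=\fix(G-\N[e])$, and define $\beta'$ likewise for $B'$. A fixed set contains at most one positive edge of $B\cup B'$, so (F1) and (F2) give
\[
\fix(G)=\fix(G-B-B')+t\beta+t'\beta'.
\]
We may assume that $\beta\geq\beta'$. Form $G_1$ by deleting $B'$ and enlarging $B$ with $t'$ new positive edges, twins of the old ones. The number of vertices is unchanged, and
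\[
\fix(G_1)=\fix(G-B-B')+(t+t')\beta\geq\fix(G).
\]
Vertices with the same neighborhood lie in the same maximal independent sets, so $\mis(G_1)=\mis(G-B')\leq\mis(G)$. Twins remain twins, so $G_1$ has fewer blocks than $G$. Repeating the operation therefore leads to a separated matched graph. \qed

\subsection{Proof of Lemma~\ref{lem:separated} (sharing of witnesses)}

Let $G$ be a counterexample with $\ell(G)$ minimum, and let $t_1,\dots,t_h$ be the orders of its blocks. A fixed set contains at most one positive edge of each block. Consider a choice of $j$ positive edges from different blocks. By (F1), (F2) and \eqref{eq:half}, at most $2^{-j}\mis(G)$ fixed sets contain these positive edges and no other. With \eqref{eq:t}, this gives
\begin{equation}\label{eq:product}
\frac{\fix(G)}{\mis(G)}\leq\prod_{i=1}^h\Big(1+\frac{t_i}{2}\Big)\leq\prod_{i=1}^h\lambda^{2t_i+2}.
\end{equation}
We will show that there are at least $2h$ active vertices. The last product is then at most $\lambda^{\ell(G)}$, a contradiction.

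For a matched graph $H$, put
\[
\varphi(H)=\frac{\fix(H)}{\lambda^{\ell(G)}\mis(G)},
\]
so that $\varphi(G)>1$. Deleting a closed set keeps the graph separated and creates no witness. By minimality, if $H$ is obtained from $G$ in this way and $\ell(H)\leq\ell(G)-i$ with $i\geq1$, then $\varphi(H)\leq\lambda^{-i}\mis(H)/\mis(G)\leq\lambda^{-i}$.

If $u$ is a positive edge or an active vertex, let $s(u)$ be the number of covered or active vertices in $\N[u]$, and let $p(u)=\mis(G-N[u])/\mis(G)$. By (F1) and (F2),
\begin{equation}\label{eq:branch}
1<\varphi(G-u)+\lambda^{-s(u)}p(u).
\end{equation}
All positive edges of a block have the same witnesses, which we call the witnesses of the block. An active vertex is {\em private} if it is adjacent to exactly one block, and {\em shared} otherwise. For an active vertex $x$, the set $\N[x]$ contains $x$, at least one other active vertex, and every block adjacent to $x$. In particular $s(x)\geq6$ if $x$ is shared.

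\begin{claim}\label{cl:nowitness}
Let $U$ be a set of active vertices. If a block $B$ of order $t$ has no witness in $G-U$, then $\varphi(G-U)\leq\frac{t+1}{2}\lambda^{-2t-|U|}$.
\end{claim}

\begin{subproof}
Let $H$ be obtained from $G-U$ by making one positive edge $e$ of $B$ negative. By Lemma~\ref{lem:switch}, (F1) and (F2),
\[
\varphi(G-U)\leq\varphi(H)=\varphi\big(H-(B-e)\big)+\sum_f\varphi(H-\N[f]),
\]
where $f$ runs over the $t-1$ other positive edges of $B$. No vertex of $B$ is adjacent to another block. Hence each graph on the right is separated, and has at most $\ell(G)-2t-|U|$ covered or active vertices. By minimality, the first term is at most $\lambda^{-2t-|U|}$. By minimality and \eqref{eq:half}, each other term is at most $\frac12\lambda^{-2t-|U|}$.
\end{subproof}

Taking $U=\emptyset$ and using \eqref{eq:t}, we see that every block has a witness. Consider a block $B$ of order $t$ that is adjacent to $r$ active vertices, $\pi$ of which are private. Let $e=ab$ be a positive edge of $B$. Then $r\geq2$ and $s(e)=2t+r$. By \eqref{eq:half} and \eqref{eq:branch},
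\begin{equation}\label{eq:p}
1/2\geq p(e)>(1-\lambda^{-2})\lambda^{2t+r}.
\end{equation}
The right side exceeds $0.32$, $0.41$ and $0.51$ when $2t+r$ is $4$, $6$ and $8$, respectively. Therefore
\[
2t+r\leq7,\qquad t\leq2,\qquad p(e)>0.32.
\]
The private neighbors of $B$ are not active in $G-B$. Splitting the fixed sets according to their intersection with $B$, we get
\begin{equation}\label{eq:block}
1<\lambda^{-2t-\pi}+\frac t2\,\lambda^{-2t-r}.
\end{equation}
If $\pi\geq2$, the right side is at most $\frac{t+2}{2}\lambda^{-2t-2}\leq1$. So $\pi\leq1$.

A {\em pivot} of $B$ is a vertex lying in all its witnesses. Each witness joins $N(a)-N(b)$ to $N(b)-N(a)$. If $r\leq3$, one of these two sets has a single active vertex, so $B$ has a pivot. If $r=2$, then $B$ has two pivots, and at least one of them is shared.

\begin{claim}\label{cl:p}
Suppose that $p(e)\geq\theta$ for every positive edge $e$. If an active vertex $x$ is adjacent to at least $j$ blocks, then $p(x)\leq1-2\theta(1-2^{-j})$.
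\end{claim}

\begin{subproof}
Choose positive edges $e_i=a_ib_i$, $1\leq i\leq j$, in different blocks and with $b_i\in N(x)$. Let $q_i$ be the proportion of maximal independent sets that avoid $b_1,\dots,b_i$. Then $q_0=1$ and $p(x)\leq q_j$.

For each member of $\Mis(G-N[e_i])$, pair its extension with $a_i$ and its extension with $b_i$. These pairs are disjoint, and leave a proportion at most $1-2\theta$ of $\Mis(G)$ unpaired. Exactly one set of each pair contains $b_i$. The two sets agree on $b_1,\dots,b_{i-1}$, because these vertices lie outside $N[e_i]$. Hence $q_{i-1}-q_i\geq\frac12\big(q_{i-1}-(1-2\theta)\big)$. By induction, $q_i\leq1-2\theta+2\theta\cdot2^{-i}$.
\end{subproof}

\begin{claim}\label{cl:one}
A block of order $1$ has $\pi=0$ and $r\geq4$.
\end{claim}

\begin{subproof}
Suppose that the block has a shared pivot $y$. Claim~\ref{cl:p} with $\theta=0.32$ gives $p(y)\leq0.52$. By \eqref{eq:branch} and Claim~\ref{cl:nowitness},
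\[
1<\lambda^{-3}+0.52\,\lambda^{-6}<0.97,
\]
which is false. So there is no shared pivot, and $r\geq3$. If $\pi=1$, then \eqref{eq:block} gives $1<\lambda^{-3}+\lambda^{-5}/2<0.99$. Thus $\pi=0$. The block then has no pivot at all, so $r\geq4$.
\end{subproof}

Every block now has $2t+r\geq6$, so by \eqref{eq:p} we may take $\theta=0.41$ in Claim~\ref{cl:p}. Thus an active vertex $x$ has $p(x)\leq0.385$ if it is shared, and $p(x)\leq0.2825$ if it is adjacent to at least three blocks.

\begin{claim}\label{cl:two}
A block of order $2$ has $\pi=1$ and $r=3$.
\end{claim}

\begin{subproof}
Here $r\leq3$, so there is a pivot. A shared pivot $y$ would have $s(y)\geq8$, and \eqref{eq:branch} and Claim~\ref{cl:nowitness} would give
\[
1<\tfrac32\lambda^{-5}+0.385\,\lambda^{-8}<0.995.
\]
So every pivot is private, which forces $\pi=1$ and $r=3$.
\end{subproof}

\begin{claim}\label{cl:three}
Every active vertex is adjacent to at most two blocks.
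\end{claim}

\begin{subproof}
Suppose that an active vertex $x$ is adjacent to at least three blocks, so that $s(x)\geq8$. If $s(x)\geq9$, then \eqref{eq:branch} gives
\[
1<\lambda^{-1}+0.2825\,\lambda^{-9}<0.991.
\]
Hence $s(x)=8$. The blocks adjacent to $x$ then have order $1$, and $x$ has a unique active neighbor $y$. The edge $xy$ is a witness of one of these blocks, so $y$ is shared by Claim~\ref{cl:one}. Since $x$ is not active in $G-y$, we have $\ell(G-y)\leq\ell(G)-2$. Applying \eqref{eq:branch} to $y$ gives
\[
1<\lambda^{-2}+0.385\,\lambda^{-6}<0.987,
\]
a contradiction.
\end{subproof}

Let each active vertex divide one unit equally among the blocks adjacent to it. By Claims~\ref{cl:one}, \ref{cl:two} and \ref{cl:three}, a block of order $1$ receives at least $4\cdot\frac12$, and a block of order $2$ receives $1+2\cdot\frac12$. So there are at least $2h$ active vertices, and \eqref{eq:product} gives the contradiction. \qed

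\section{Proof of Theorem~\ref{thm:classes}}\label{sec:classes}

Let $c_j(G)$ be the number of vertex sets inducing $jC_4$, with $c_0(G)=1$. The first lemma below is an analogue of Alekseev's bound on $\mis(G)$ by the number of induced matchings \cite{Al07}.

\begin{lemma}\label{lem:packings}
For every graph $G$ we have $\rho(G)\leq\sum_{j\geq0}2^{-j}c_j(G)$.
\end{lemma}

\begin{lemma}\label{lem:alpha}
If $X$ meets every square of $G$, then $\rho(G)\leq2^{\alpha(G[X])}$.
\end{lemma}

\begin{lemma}\label{lem:hitting}
If $G$ has no induced $kC_4$ and no induced $K_{t,t}$, then some set $X$ with $\alpha(G[X])\leq(64k)^t$ meets every square.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:classes}, assuming Lemmas~\ref{lem:packings}, \ref{lem:alpha} and \ref{lem:hitting}]
We have $c_j(G)=0$ for $j\geq k$, and $c_j(G)\leq\binom n4^j$ for $j\geq1$. So Lemma~\ref{lem:packings} gives $\rho(G)\leq\big(1+\binom n4\big)^{k-1}\leq n^{4(k-1)}$. The second bound follows from the other two lemmas.
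\end{proof}

\subsection{Proof of Lemma~\ref{lem:packings} (induced unions of squares)}

For a matched graph $G$, let $\D(G)$ be the family of vertex sets, including the empty set, that induce a disjoint union of squares each having a positive edge. By Proposition~\ref{pro:matched} and \eqref{eq:half}, it is enough to prove that
\begin{equation}\label{eq:D}
\fix(G)\leq\sum_{D\in\D(G)}\mis(G-N[D]).
\end{equation}
We use induction on the number of positive edges. If there is none, equality holds. Otherwise take $e$, $G'$ and $\Omega$ as in Lemma~\ref{lem:switch}. If $S\in\Omega$, then the closed set $S-e$ is disjoint from $N[C]$ for some square $C$ containing $e$. By (F1) and (F2), it is a fixed set of $G-\N[C]$. Therefore
\[
\fix(G)\leq\fix(G')+\sum_{C\supseteq e}\fix(G-\N[C]).
\]
Apply the induction hypothesis to each term. The first one contributes the terms of \eqref{eq:D} indexed by $\D(G')$. A square $C\supseteq e$ and a set $D\in\D(G-\N[C])$ contribute at most $\mis(G-N[C\cup D])$, and $C\cup D\in\D(G)$.

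Only the squares $C$ formed by $e$ and a witness are needed in this sum. Such a square has no positive edge in $G'$, so $C\cup D\notin\D(G')$. Finally, the sets $C\cup D$ are distinct, since $C$ is the component containing $e$. This proves \eqref{eq:D}. \qed

\subsection{Proof of Lemma~\ref{lem:alpha} (conditioning on a hitting set)}

By Proposition~\ref{pro:matched}, it is enough to bound $\fix(G)$ when $G$ is a matched graph. Obtain $X'$ from $X$ by removing one end of each positive edge contained in $X$. For a fixed set $S$, the set $Y=S\cap X'$ is independent, and $S\cap\overline X=\overline Y$. By (F1) and (F2), $S-\overline Y$ is a fixed set of
\[
H_Y=G-\big(\overline X\cup\N[\overline Y]\big).
\]
This graph has no square, so Theorem~\ref{thm:tau} gives $\fix(H_Y)\leq\mis(H_Y)\leq\mis(G-N[Y])$. Summing over the independent sets $Y\subseteq X'$ and counting in two ways, we obtain
\[
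\fix(G)\leq\sum_Y\mis(G-N[Y])=\sum_{T\in\Mis(G)}2^{|T\cap X'|}\leq2^{\alpha(G[X])}\mis(G).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:hitting} (construction of a hitting set)}

Hajebi and Spirkl proved such a statement, with a different bound, for all families of vertex sets of bounded size (see \cite{HS26}). We give a short proof by linear programming duality, which provides the stated constant.

We may assume that $G$ has a square, so $k,t\geq2$. Let $z$ be the least number for which there are nonnegative vertex weights giving weight at least $1$ to every square and at most $z$ to every independent set. The vertices of weight at least $1/4$ form a set $X$ that meets every square, and $\alpha(G[X])\leq4z$. It remains to bound $g=4z$.

By duality, there are a random square $C$ and a random independent set $I$ such that $\Pr(v\in I)\geq z\Pr(v\in C)$ for every vertex $v$. By deleting vertices from $I$ at random, we may assume that equality holds for every $v$. Then $\E|I|=g$. Let $C'$ and $I'$ be independent copies of $C$ and $I$. Let $\kappa(U,U')$ be the number of pairs in $U\times U'$ whose two vertices are equal or adjacent.

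Consider the graph on the squares in which two squares are joined when $\kappa$ vanishes on them. It has no clique of size $k$. The Motzkin--Straus theorem \cite{MS65} says that, in such a graph, two independent and identically distributed vertices are adjacent with probability at most $1-1/(k-1)$. Hence
\[
\E\,\kappa(I,I')=z^2\,\E\,\kappa(C,C')\geq\frac{g^2}{16k}.
\]

On the other hand, a vertex of $I\cap I'$ has no neighbor in $I\cup I'$. So $\kappa(I,I')$ is $|I\cap I'|$ plus the number of edges between $I-I'$ and $I'-I$. These two sets are independent, so the bipartite graph between them contains no $K_{t,t}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54}, a bipartite graph with no $K_{t,t}$ and with parts of sizes $a$ and $b$ has at most $(t-1)^{1/t}\,b\,a^{1-1/t}+(t-1)a$ edges. Thus
\[
\kappa(I,I')\leq2|I'|\,|I|^{1-1/t}+t|I|.
\]
Taking expectations and using Jensen's inequality, we obtain
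\[
\frac{g^2}{16k}\leq2g^{2-1/t}+tg.
\]
If $g>(64k)^t$, then each term on the right is less than $g^2/(32k)$, which is impossible. Hence $g\leq(64k)^t$. \qed

\begin{thebibliography}{99}

\bibitem{Al07} V.~E. Alekseev. An upper bound for the number of maximal independent sets in a graph. {\em Discrete Math. Appl.}, 17:355--359, 2007.

\bibitem{A08} J.~Aracena. Maximum number of fixed points in regulatory Boolean networks. {\em Bull. Math. Biol.}, 70:1398--1409, 2008.

\bibitem{ARS14} J.~Aracena, A.~Richard, and L.~Salinas. Maximum number of fixed points in AND-OR-NOT networks. {\em J. Comput. System Sci.}, 80:1175--1190, 2014.

\bibitem{ARS17} J.~Aracena, A.~Richard, and L.~Salinas. Fixed points in conjunctive networks and maximal independent sets in graph contractions. {\em J. Comput. System Sci.}, 88:145--163, 2017. arXiv:1507.06141.

\bibitem{BY89} E.~Balas and C.~S. Yu. On graphs with polynomially solvable maximum-weight clique problem. {\em Networks}, 19:247--253, 1989.

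\bibitem{HS26} S.~Hajebi and S.~Spirkl. Forcing monochromatic induced subgraphs. arXiv:2606.24695, 2026.

\bibitem{KST54} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. {\em Colloq. Math.}, 3:50--57, 1954.

\bibitem{MS65} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. {\em Canad. J. Math.}, 17:533--540, 1965.

\bibitem{T25} V.-G. Trinh, S.~Pastva, J.~Rozum, K.~H. Park, and R.~Albert. On the number of asynchronous attractors in AND-NOT Boolean networks. arXiv:2503.19147, 2025.

\bibitem{V12} A.~Veliz-Cuba et al. AND-NOT logic framework for steady state analysis of Boolean network models. arXiv:1211.5633, 2012.

\bibitem{Z49} A.~A. Zykov. On some properties of linear complexes. {\em Mat. Sbornik}, 24:163--188, 1949.

\end{thebibliography}

\end{document}
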